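\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\K}{\mathcal K}
\newcommand{\CS}{\mathcal{CS}}
\newcommand{\CSco}{\mathcal{CS}^{co}}
\newcommand{\id}{\mathbf 1}
\newcommand{\kto}{\rightsquigarrow}
\newcommand{\kp}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\prop}[2]{\par\medskip\noindent{\sc #1.} {\it #2}\par\medskip}
\newcommand{\pf}{\noindent{\sc Proof. }}
\newcommand{\eop}{\hfill$\dashv$\par\medskip}

\begin{document}

\title{Coherence for Monoidal Monads and Comonads\\
by Induction on the Target}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent This paper gives a short proof of the coherence theorem of
Do\v sen and Petri\'c for monoidal monads and comonads, which says that a
canonical arrow is determined by its relational graph. One induction on the
target of the arrow covers the strong, monoidal, symmetric monoidal and
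cocartesian cases, and presupposes no coherence result except Mac Lane's.
In the two cartesian cases the theorem is shown to be false as stated. It
is proved there for graphs refined by weights.
\end{abstract}

\section{Introduction}

A monad or comonad in a monoidal category is monoidal when its functor $E$
comes with arrows
\[
\psi_{A,B}\colon EA\otimes EB\to E(A\otimes B),\qquad \psi_0\colon I\to EI,
\]
not necessarily invertible, that agree with the rest of the structure. (For
monads this notion and the related notion of strength go back to Kock
\cite{Ko70,Ko72}; see also \cite{Mo91}.) Every canonical arrow has a graph,
which links occurrences of letters and of $E$ in its source with such
occurrences in its target. Coherence is the assertion that parallel
canonical arrows with the same graph are equal.

Do\v sen and Petri\'c \cite{DPb} assert coherence for twelve freely
generated categories:
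\begin{center}
\begin{tabular}{l|cc}
 & monad & comonad\\ \hline
left strong & $\mathcal L^L\mathcal S$ & $\mathcal L^L\mathcal S^{co}$\\
right strong & $\mathcal L^R\mathcal S$ & $\mathcal L^R\mathcal S^{co}$\\
monoidal & $\mathcal{LS}$ & $\mathcal{MS}^{co}$\\
symmetric monoidal & $\mathcal L_c\mathcal S$ & $\mathcal M_c\mathcal S^{co}$\\
cocartesian & $\mathcal{DS}$ & $\mathcal{DS}^{co}$\\
cartesian & $\CS$ & $\CSco$
\end{tabular}
\end{center}
Our aim is a simple proof of the ten assertions in the first five rows, in
their full generality. The two assertions in the last row (Sections 5 and
10 of \cite{DPb}, which we cite in its arXiv version) cannot be proved,
because they are false. We give counterexamples, and prove corrected
statements for the same two categories.

The proofs in \cite{DPb} bring a whole arrow term into a normal form with
separate layers. They then appeal to the presentation of the simplicial
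category, to a decomposition theorem for relations, and to a series of
coherence theorems for endofunctors, which are proved by further
normalizations in \cite{DPa}. We know of no other proof. (Coherence for a
monoidal functor between two categories, which cannot be iterated, is due to
Epstein \cite{Ep66} and Lewis \cite{Le72}; a recent treatment is
\cite{MP21}.)

We use none of these results, and look only at the outermost connective of
the target. An arrow into $B_1\otimes B_2$ splits into two arrows. An arrow
into $EC$ has the form $Eg\circ u$, where the graph of the given arrow
determines $u$ and the graph of $g$. For comonads one first removes the
occurrences of $E$ that are linked with nothing. Coherence follows by
induction on the target.

The ingredients are familiar. Analysing an arrow by a principal connective
is the idea of coherence proofs by cut elimination \cite{La68,KML71}, though
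we need no sequent calculus. The tensor product of Kleisli arrows is
standard \cite{Da70,PR97}, and our factorization for monads is modelled on
the sequences of {\it let}-bindings in Moggi's calculus \cite{Mo91}. Our
factorization for comonads is the usual interpretation of promotion in
linear logic and in S4 \cite{BBPH93,BP00}. From \cite{DPa,DPb} we take the
notation, the use of strictification and of factors, and the idea of moving
counits to the beginning of a composite (\cite{DPb}, end of Section~8).

Section 2 contains what is common to all cases. Sections 3--4 are about
monads, and Sections 5--6 about comonads. The proof of the ten assertions
consists of Sections 2, 3 and 5.

\section{Graphs and tensor products}

We write $T$ for the functor of a monad, $L$ for that of a comonad, and $E$
for either. The objects of our free categories are the formulae built from
an arbitrary set of letters with $I$, $\otimes$ and $E$. The arrows are
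terms built from primitive arrows with $\circ$, $\otimes$ and $E$, modulo
the axioms of the structure in question. The primitive arrows are the
identities, the associativity and unit isomorphisms $a$, $l$, $r$ and their
inverses, and those of the following that the structure has:
\[
\begin{array}{ll}
\eta_A\colon A\to TA, & \mu_A\colon TTA\to TA,\\
\varepsilon_A\colon LA\to A, & \delta_A\colon LA\to LLA,\\
\psi^L_{A,B}\colon EA\otimes B\to E(A\otimes B),\quad &
\psi^R_{A,B}\colon A\otimes EB\to E(A\otimes B),\\
\psi_{A,B}\colon EA\otimes EB\to E(A\otimes B), & \psi_0\colon I\to EI,\\
\nabla_A\colon A\otimes A\to A, & !_A\colon I\to A,\\
\Delta_A\colon A\to A\otimes A, & t_A\colon A\to I,\\
c_{A,B}\colon A\otimes B\to B\otimes A.
\end{array}
\]
All of these are natural in their indices. The remaining axioms are recalled
in the sections where they are used.

A \emph{node} of a formula is an occurrence of a letter or of $E$ in it. The
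\emph{graph} $Gf$ of $f\colon A\to B$ is a relation between the nodes of $A$
and those of $B$. The graph of a primitive arrow links every $E$ displayed
above in its source with every $E$ displayed in its target. It also links
every node inside an index in the source with the same node in each copy of
that index in the target. Further, $G(f\otimes g)$ is the disjoint union of
$Gf$ and $Gg$, the graph $G(Ef)$ is $Gf$ with a link between the two new
nodes, and $G(g\circ f)$ is the composite relation. The two sides of every
axiom have the same graph, so $G$ is a functor.

This is the functor $G$ of \cite{DPb}, except in two points that do not
affect faithfulness. There the nodes are numbered, so that graphs become
relations between finite ordinals. Also, letters are not counted when $c$ is
absent; but then they are always linked by the order-preserving bijection.
Since our graphs do not depend on a numbering, the right strong cases are
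mirror images of the left strong ones, and need no separate proof.

We use Mac Lane's theorem (\cite{ML98}, Sections VII.2 and XI.1): two
parallel formal composites of tensor products of identities, $a$, $l$, $r$
and their inverses are equal, and the same holds with $c$ added, provided
that they induce the same permutation. Arrows of this kind will be called
\emph{permutations}.

Let $A^\circ$ arise from $A$ by omitting superfluous $I$'s and bracketing to
the right, under every $E$ as well. Let $\nu_A\colon A\to A^\circ$ first
apply $E\nu_B$ to every outermost subformula $EB$, and then rearrange the
rest. If $w\colon A\to B$ involves no primitive arrows except identities,
$a$, $l$, $r$ and their inverses, then $\nu_B\circ w=\nu_A$, by induction on
$w$, naturality and Mac Lane's theorem. So the passage from $f$ to
$\nu_B\circ f\circ\nu_A^{-1}$, which is faithful and preserves graphs, turns
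every such $w$ into an identity. We may therefore take $\otimes$ to be
strict. An object is then a word of \emph{atoms}, an atom being a letter or
an object $EC$, and $I$ is the empty word. The outermost node of an atom is
its \emph{root}. For a set $S$ of occurrences of $E$ in $A$, let $A-S$ be
$A$ with these symbols deleted and their arguments left in place.

In the rest of this section the cartesian cases are excluded. In the
cocartesian cases $\otimes$ and $I$ are finite coproducts, and
\[
(\psi\ \mathit{def})\qquad
\psi_{A,B}=\nabla_{E(A\otimes B)}\circ(E\iota^1\otimes E\iota^2),
\qquad \psi_0={!_{EI}},
\]
where $\iota^1,\iota^2$ are the injections. Hence
$\nabla_{EA}=E\nabla_A\circ\psi_{A,A}$ and $!_{EA}=E!_A\circ\psi_0$.
Moreover, $\nabla$ and $!$ for a word are expressed through $c$ and the same
arrows for its atoms. So we keep $\nabla_p$ and $!_p$ as primitive only for
letters $p$. We also discard $c_{A,I}$ and $c_{I,A}$, which are identities.

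A \emph{factor} is a term $\id_X\otimes k\otimes\id_Y$ whose \emph{head} $k$
is either a primitive term other than $\id$, or $Eg$ for a factor $g$. By
functoriality, every arrow is a composite of zero or more factors. A term is
\emph{plain} when $\varepsilon$ does not occur in it, and an arrow is plain
when it has a plain term. For monads all arrows are plain. Inspection of the
primitive arrows shows two things:
\begin{itemize}
\item[(i)] the head of a plain factor is some $c$, or has an atom as its
target;
\item[(ii)] the graph of a plain arrow links every node of the source with
at least one node.
\end{itemize}
Call an object $B$ \emph{coherent} when any two parallel arrows into $B$
with the same graph are equal.

\prop{Splitting Lemma}{Suppose that $B$ is not of the form $EC$, and that all
objects with fewer nodes than $B$ are coherent. Then plain arrows
$f,g\colon A\to B$ with $Gf=Gg$ are equal.}

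\pf If $B$ is $I$, or if $B$ is a letter and we are not in a cocartesian
case, then no plain factor has target $B$, and $f=\id=g$. In the cocartesian
cases, a plain factor with target $p^{\otimes n}$ has head $c$, $\nabla_p$
or $!_p$. Its source is some $p^{\otimes m}$, and its composite with the
codiagonal $p^{\otimes n}\to p$ is the codiagonal $p^{\otimes m}\to p$. So
if $B=p$, then both $f$ and $g$ are the codiagonal.

Otherwise $B=B_1\otimes B_2$ with $B_1$ and $B_2$ nonempty. We claim that
\[
f=(f_1\otimes f_2)\circ\sigma
\]
for plain arrows $f_i\colon A_i\to B_i$ and a permutation
$\sigma\colon A\to A_1\otimes A_2$ of atoms, which is an identity when $c$
is absent. The arrow $\id_B$ has this form, and the form survives
precomposition with a plain factor. Indeed, a factor with head $c$ is
absorbed by $\sigma$. By (i), any other head produces one atom, which
$\sigma$ places in $A_1$ or in $A_2$. Naturality carries this factor across
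$\sigma$, and it is absorbed by $f_1$ or $f_2$. This proves the claim. By
absorbing permutations into $f_1$ and $f_2$, we may suppose that the atoms
of each $A_i$ stand in the same order as in $A$.

By (ii), an atom of $A$ goes to $A_i$ exactly when $Gf$ links its root with
a node of $B_i$. So $Gf$ determines $A_1$, $A_2$ and $\sigma$, and then also
$Gf_1$ and $Gf_2$. Hence $g=(g_1\otimes g_2)\circ\sigma$ with
$g_i\colon A_i\to B_i$ and $Gg_i=Gf_i$. Since $B_i$ is coherent, $g_i=f_i$.
\eop

\section{Coherence for strong and monoidal monads}

A monad $\langle T,\eta,\mu\rangle$ is \emph{left strong} when it has
$\psi^L$ with
\[
\begin{array}{ll}
(\psi^La) & \psi^L_{A\otimes B,C}\circ(\psi^L_{A,B}\otimes\id_C)
 =\psi^L_{A,B\otimes C},\\[.5ex]
(\psi^Lr) & \psi^L_{A,I}=\id,\\[.5ex]
(\psi^L\eta) & \psi^L\circ(\eta\otimes\id)=\eta,\\[.5ex]
(\psi^L\mu) & \psi^L\circ(\mu\otimes\id)=\mu\circ T\psi^L\circ\psi^L.
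\end{array}
\]
It is \emph{right strong} when it has $\psi^R$ with the mirror images of
these equations, and \emph{monoidal} when it is both and
\[
\begin{array}{ll}
(\psi^L\psi^Ra) & \psi^L\circ(\psi^R\otimes\id)
 =\psi^R\circ(\id\otimes\psi^L),\\[.5ex]
(\psi^L\psi^R\mu) & \mu\circ T\psi^L\circ\psi^R=\mu\circ T\psi^R\circ\psi^L.
\end{array}
\]
Here $\psi$ abbreviates either side of the last equation, and $\psi_0$ is
$\eta_I$. A monoidal monad in a symmetric monoidal category is
\emph{symmetric} when $Tc\circ\psi^L=\psi^R\circ c$. It is
\emph{cocartesian} when in addition the monoidal structure is given by
coproducts and $(\psi\ \mathit{def})$ holds. Let $\K$ be one of
$\mathcal L^L\mathcal S$, $\mathcal{LS}$, $\mathcal L_c\mathcal S$ and
$\mathcal{DS}$.

A \emph{Kleisli arrow} $u\colon A\kto B$ is an arrow $A\to TB$ of $\K$, and
Kleisli arrows compose by $v\bullet u=\mu\circ Tv\circ u$. When an arrow
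$f\colon A\to B$ of $\K$ is written among Kleisli arrows, it stands for
$\eta\circ f\colon A\kto B$, and is called \emph{pure}. Thus
$f\bullet u=Tf\circ u$ and $u\bullet f=u\circ f$. We put
\[
u\otimes Y=\psi^L\circ(u\otimes\id_Y),\qquad
X\otimes u=\psi^R\circ(\id_X\otimes u),
\]
the latter when $\psi^R$ is present. The axioms say that these operations
are functorial, associative and unital, and extend the tensoring of pure
arrows with identities. For $u\colon A\kto A'$ and $v\colon B\kto B'$ we
have the \emph{interchange law}
\[
(u\otimes B')\bullet(A\otimes v)=(A'\otimes v)\bullet(u\otimes B).
\]
For monoidal monads this is $(\psi^L\psi^R\mu)$ precomposed with
$u\otimes v\colon A\otimes B\to TA'\otimes TB'$. For left strong monads we
need it only with $v$ pure, and then it is the naturality of $\psi^L$. In
the symmetric cases, the last axiom says that $c$ is natural for Kleisli
arrows too.

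Let $\xi_A\colon TA\kto A$ be $\id_{TA}$. For $k\colon A\to TB$, the
composite $\xi_B\bullet k$ is just $k$, read as a Kleisli arrow $A\kto B$.
Therefore
\begin{equation}\label{xi}
\begin{gathered}
\xi\bullet Tg=g\bullet\xi,\qquad \xi\bullet\eta=\id,\qquad
\xi\bullet\mu=\xi\bullet\xi,\\
\xi\bullet\psi^L_{A,B}=\xi_A\otimes B,\qquad
\xi\bullet\psi^R_{A,B}=A\otimes\xi_B .
\end{gathered}
\end{equation}

A \emph{step} is a Kleisli arrow $X\otimes\xi_A\otimes Y$, where in the left
strong case $X$ must be empty. It deletes the root of one atom. A \emph{run}
is a Kleisli composite of zero or more steps. A run $r\colon A\kto A-S$
deletes a set $S$ of nodes. Its graph, as an arrow $A\to T(A-S)$, sends $S$
to the outer $T$ and every other node to its copy.

\prop{Lemma 1}{A run is determined by its source and by the set of nodes it
deletes.}

\pf In the left strong case there is at most one step from any object.
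Otherwise, let $r$ and $r'$ delete the same nonempty set, and let the first
step of $r$ delete $x$. The steps of $r'$ that precede its deletion of $x$
do not touch the atom with root $x$. By interchange, that deletion can be
moved to the beginning of $r'$. We conclude by induction on the number of
steps. \eop

\prop{Lemma 2}{For every arrow $f\colon A\to B$ of $\K$ and every run $r$
from $B$, there are a run $r'$ from $A$ and a pure $f'$ such that
$r\bullet f=f'\bullet r'$.}

\pf It suffices to treat a factor $f=\id_X\otimes k\otimes\id_Y$. We show
that $f'$ can then be taken to be a factor or an identity, and so, by
induction on the length of $r$, it suffices to treat a single step $r$. If
this step acts on an atom of $X$ or $Y$, use interchange. If it acts on the
target of $k$, use the naturality of $c$ when $k$ is $c$, and (\ref{xi})
otherwise. (The targets of $\nabla_p$ and $!_p$ contain no $T$.) In the left
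strong case all the steps so obtained act on the leftmost atom, as they
must. \eop

\prop{Coherence for Monads}{The functor $G$ is faithful on
$\mathcal L^L\mathcal S$, $\mathcal L^R\mathcal S$, $\mathcal{LS}$,
$\mathcal L_c\mathcal S$ and $\mathcal{DS}$.}

\pf We show by induction on the number of nodes that every object $B$ of
$\K$ is coherent. By the Splitting Lemma we may suppose that $B=TC$. For
$f\colon A\to TC$, Lemma~2 applied to the step $\xi_C$ gives
\[
f=Tf'\circ r
\]
for a run $r\colon A\kto A-S$ and an arrow $f'\colon A-S\to C$. Then $S$ is
the set of nodes that $Gf$ sends to the root of $TC$, and $Gf'$ is the
restriction of $Gf$ to the other nodes. So $Gf$ determines $r$ by Lemma~1,
and $f'$ by the induction hypothesis. \eop

\section{Coherence for cartesian monoidal monads}

A symmetric monoidal monad or comonad is \emph{cartesian}, in the sense of
\cite{DPb}, when the monoidal structure is given by finite products and
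\[
(\psi\Delta)\qquad E\Delta_A=\psi_{A,A}\circ\Delta_{EA}.
\]
(Such monads are called relevant in \cite{Ja94}.) We write $\pi^1$, $\pi^2$
for the projections and $\langle f,g\rangle$ for pairing.

\prop{Counterexample 1}{The functor $G$ is not faithful on $\CS$.}

\pf For $i=1,2$ consider
\[
f_i=TT\pi^i\circ T\psi_{p,p}\circ\psi_{Tp,Tp}\circ
\langle T\eta_p,\eta_{Tp}\rangle\colon Tp\to TTp .
\]
Both graphs link $p$ with $p$, and the $T$ of the source with both $T$'s of
the target. In the category of sets let $TX=X^{\{0,1\}}$, with
$\eta(x)(j)=x$, $\mu(s)(j)=s(j)(j)$ and $\psi(s,s')(j)=(s(j),s'(j))$. This is
a cartesian monoidal monad, all the equations holding pointwise. In it
$T\pi^i\circ\psi=\pi^i$, so $f_1$ and $f_2$ become $T\eta$ and $\eta_T$.
Thus $f_1(s)(j)(k)=s(j)$ and $f_2(s)(j)(k)=s(k)$, and $f_1\neq f_2$. \eop

The graph forgets which $T$ of the target came with the surviving copy of
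$p$. We record this with weights. In the category of all sets and relations,
where disjoint union is both product and coproduct, let
\[
EX=\mathbb N\times(X+\{*\}),\qquad ER=\id_{\mathbb N}\times(R+\id_{\{*\}}).
\]
This functor is a monad (the familiar combination of the writer and
exception monads), with the functions
\[
\eta(x)=(0,x),\qquad \mu(m,(n,w))=(m+n,w),\qquad \mu(m,*)=(m,*),
\]
where $w\in X+\{*\}$. It is also a comonad, with the converses of $\eta$ and
$\mu$. With respect to coproducts, $(\psi\ \mathit{def})$ makes every monad
or comonad symmetric monoidal, as one checks on each summand. Finally
$(\psi\Delta)$ holds, because $\Delta=\iota^1\cup\iota^2$ and $E$ preserves
binary unions of relations. By interpreting the letters as singletons we
obtain functors $H$ from $\CS$ and from $\CSco$ to sets and relations. We
call $Hf$ the \emph{weighted graph} of $f$.

An element of $HA$ is a node of $A$ together with a natural number, its
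weight, for each $E$ on the path from the top of $A$ to that node, the node
included. We identify each node with the element in which all these weights
are $1$. So the root of $EC$ is $(1,*)$, and a node $z$ of $C$ is $(1,z)$ in
$EC$.

For the rest of this section we work in $\CS$, with the Kleisli notation of
Section~3. By $(\psi\Delta)$, the diagonal is natural for all Kleisli
arrows. Hence the Kleisli pairing
$\kp{u,v}=\psi\circ\langle u,v\rangle$, which is $\Delta$ followed by the
Kleisli tensor product of $u$ and $v$, satisfies
\begin{equation}\label{pair}
\begin{gathered}
\kp{u,v}\bullet w=\kp{u\bullet w,v\bullet w},\qquad
\kp{u,u}=\Delta\bullet u,\\
\pi^2\bullet\kp{w,v\bullet w}=\pi^2\bullet\kp{\id,v}\bullet w=v\bullet w .
\end{gathered}
\end{equation}
It is associative, commutative up to $c$, and extends the pairing of pure
arrows.

For an occurrence $x$ of $T$ in $A$, let $C_x$ be its argument, and $d(x)$
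the number of $T$'s on the path to $x$, including $x$. Let
$\rho_x\colon A\kto C_x$ descend this path by alternately projecting onto an
atom and applying $\xi$. A set $S=\{x_1,\dots,x_n\}$ of occurrences of $T$,
listed from left to right, is \emph{closed} when it contains the path to
each of its members. For such an $S$ let
\[
u_S=\kp{\id_A,\rho_{x_1},\dots,\rho_{x_n}}\colon A\kto A_S,\qquad
A_S=A\otimes C_{x_1}\otimes\dots\otimes C_{x_n}.
\]

\prop{Lemma 3}{Every arrow $f\colon A\to TC$ of $\CS$ is $Tg\circ u_S$ for a
closed set $S$ and an arrow $g\colon A_S\to C$.}

\pf Call a Kleisli arrow \emph{standard} when it is $g\bullet u_S$ with $g$
pure and $S$ closed. Pure arrows are standard. So is $\rho_x$: take for $S$
the path to $x$, and drop the earlier components of $u_S$ one at a time by
(\ref{pair}). The pairing of standard arrows is standard: take the union of
the two sets, and produce the repeated components by
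$\kp{u,u}=\Delta\bullet u$.

Call $w\colon A\kto B$ \emph{good} when $w$ is standard and so is
$\rho_y\bullet w$ for every occurrence $y$ of $T$ in $B$. Then
$v\bullet w$ is standard for every standard $v$, by (\ref{pair}), and so
good arrows are closed under composition. Identities, projections, $t$ and
$\xi$ are good, since for them $\rho_y\bullet w$ is some $\rho_x$. Good
arrows are closed under pairing, since
$\rho_y\bullet\pi^1\bullet\kp{u,v}=\pi^1\bullet\kp{\rho_y\bullet u,v}$, and
likewise for $\pi^2$. Finally, a pure $k\colon A\to TB$ is good whenever
$\xi\bullet k$ is.

Every arrow of $\CS$ is built from identities, projections, $t$, $\eta$,
$\mu$ and $\psi$ by composition, pairing and $T$. By induction on such
terms, using the first line of (\ref{xi}) and
$\xi\bullet\psi=\kp{\xi\bullet\pi^1,\xi\bullet\pi^2}$, all pure arrows are
good. In particular $\xi\bullet f$ is standard. \eop

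\prop{Weighted $\CS$-Coherence}{The functor $H$ is faithful on $\CS$. More
precisely, $f\colon A\to B$ is determined by the set $H_0f$ of those pairs
in $Hf$ whose first member is a node.}

\pf We proceed by induction on the number of nodes of $B$. If $B$ is not an
atom, we compose $f$ with the projections onto the atoms of $B$. Next, by
induction on the terms just used, any arrow followed by a projection onto a
letter is a projection onto a letter. So if $B$ is a letter, then $f$ is a
projection, and $H_0f$ shows which.

Let $B=TC$, and write $f=Tg\circ u_S$ by Lemma~3. The relation $H\rho_x$
sends a node $z$ of $C_x$ to $(d(x),z)$, a node $z$ on the path to $x$ to
$(d(z),*)$, and the other nodes to nothing. Kleisli pairing is interpreted by
union. Now a node $z$ of $A$ has in $A_S$ a copy $z_0$ in $A$, and a copy
$z_{d(x)}$ in $C_x$ for each $x\in S$ strictly above $z$. These indices are
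distinct, and every node of $A_S$ is such a copy. So $Hu_S$ relates $z$ to
the elements $(k,z_k)$, to $(d(z),*)$ if $z\in S$, and to nothing else.

It follows that $z\in S$ iff $Hf$ relates $z$ to some $(k,*)$. Moreover, for
$w\in HC$, the relation $Hg$ relates $z_k$ to $w$ iff $Hf$ relates $z$ to
$(k,w)$. Hence $H_0f$ determines $S$ and $H_0g$, and so $g$ by the induction
hypothesis. \eop

The set $H_0f$ is finite and can be computed from a term for $f$. So weighted
graphs still decide the equality of arrows.

\section{Coherence for strong and monoidal comonads}

A comonad $\langle L,\varepsilon,\delta\rangle$ is \emph{left strong} when
it has $\psi^L$ with $(\psi^La)$, $(\psi^Lr)$ and
\[
(\psi^L\varepsilon)\ \ \varepsilon\circ\psi^L=\varepsilon\otimes\id,\qquad
(\psi^L\delta)\ \ \delta\circ\psi^L
 =L\psi^L\circ\psi^L\circ(\delta\otimes\id).
\]
\emph{Right strong} comonads are the mirror images of these. A comonad is
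\emph{monoidal} when it has $\psi$ and $\psi_0$ with
\[
\psi\circ(\psi\otimes\id)=\psi\circ(\id\otimes\psi),\qquad
\psi\circ(\psi_0\otimes\id)=\id=\psi\circ(\id\otimes\psi_0),
\]
\[
\begin{array}{llll}
(\psi\varepsilon) & \varepsilon\circ\psi=\varepsilon\otimes\varepsilon,\quad &
(\psi\delta) & \delta\circ\psi=L\psi\circ\psi\circ(\delta\otimes\delta),\\[.5ex]
(\psi_0\varepsilon) & \varepsilon\circ\psi_0=\id_I, &
(\psi_0\delta) & \delta\circ\psi_0=L\psi_0\circ\psi_0 .
\end{array}
\]
For \emph{symmetric} monoidal comonads we add $Lc\circ\psi=\psi\circ c$, and
for \emph{cocartesian} ones also coproducts and $(\psi\ \mathit{def})$. Let
$\K$ be one of $\mathcal L^L\mathcal S^{co}$, $\mathcal{MS}^{co}$,
$\mathcal M_c\mathcal S^{co}$ and $\mathcal{DS}^{co}$.

For a set $S$ of occurrences of $L$ in $A$, the \emph{erasure}
$e_S\colon A\to A-S$ is defined by recursion on $A$. On a letter it is the
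identity, and on a word it is the tensor product of the erasures of the
atoms. If $e$ is the erasure of $B$, then the erasure of $LB$ is $Le$ when
the root is not in $S$, and $e\circ\varepsilon=\varepsilon\circ Le$ when it
is.

\prop{Lemma 4}{For every arrow $f\colon A\to B$ of $\K$ and every erasure
$e$ from $B$, there are an erasure $e'$ from $A$ and a plain $h$ such that
$e\circ f=h\circ e'$.}

\pf We proceed by induction on the term $f$. Identities, composites and
tensor products are immediate. If $f=Lg$, then $e$ is $Le_1$ or
$e_1\circ\varepsilon$, and from $e_1\circ g=h\circ e'$ we obtain
$e\circ f=Lh\circ Le'$ or $e\circ f=h\circ(e'\circ\varepsilon)$. If $f$ is
$\varepsilon$, then $e\circ f$ is an erasure. If $f$ is $\nabla_p$ or $!_p$,
then $e$ is an identity.

For any other primitive $f$, write $e=d\circ e_1$, where $e_1$ erases inside
the indices and $d$ erases displayed $L$'s. By naturality
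$e_1\circ f=f_1\circ e_2$, where $f_1$ is $f$ with new indices and $e_2$
erases inside the indices. If $d$ erases nothing, we are done. Otherwise
$d\circ f_1$ is an erasure of zero or more displayed $L$'s, by
$(\psi^L\varepsilon)$, $(\psi\varepsilon)$, $(\psi_0\varepsilon)$ or
$\varepsilon\circ\delta=L\varepsilon\circ\delta=\id$. Then
$d\circ f_1\circ e_2$ is an erasure. \eop

In the left strong case call a word \emph{boxed} when it begins with an atom
$LA$. In the other cases call it boxed when all its atoms are of this form;
then $I$ is boxed. For boxed $K$ define $\kappa_K\colon K\to LK$ by
$\kappa_{LA}=\delta_A$ and
\[
\begin{array}{ll}
\kappa_{K\otimes Y}=\psi^L\circ(\kappa_K\otimes\id_Y) &
\mbox{in the left strong case},\\[.5ex]
\kappa_{K\otimes K'}=\psi\circ(\kappa_K\otimes\kappa_{K'}),\quad
\kappa_I=\psi_0\quad & \mbox{in the other cases}.
\end{array}
\]
This is unambiguous by the associativity and unit axioms. An arrow
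$h\colon K\to K'$ between boxed words is a \emph{homomorphism} when
$\kappa_{K'}\circ h=Lh\circ\kappa_K$. For a homomorphism $h\colon K\to LC$
we have
\begin{equation}\label{prom}
h=L\varepsilon\circ\delta\circ h=L(\varepsilon\circ h)\circ\kappa_K .
\end{equation}

\prop{Lemma 5}{A plain arrow with a boxed target has a boxed source and is a
homomorphism.}

\pf Every arrow $Lg$ is a homomorphism by the naturality of $\delta$, and
$\delta$ is one by coassociativity. The equations $(\psi^L\delta)$,
$(\psi\delta)$ and $(\psi_0\delta)$ say that $\psi^L$, $\psi$ and $\psi_0$
are homomorphisms, and $c$ with boxed indices is one by
$Lc\circ\psi=\psi\circ c$. These are all the plain heads with a boxed
target. Homomorphisms include the identities of boxed words, and are closed
under composition. By the naturality of $\psi$ they are closed under
$\otimes$. In the left strong case, by the naturality of $\psi^L$, the arrow
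$h\otimes g$ is a homomorphism whenever $h$ is. So a plain factor with a
boxed target is a homomorphism with a boxed source, and the lemma follows by
going through the factors from last to first. \eop

\prop{Coherence for Comonads}{The functor $G$ is faithful on
$\mathcal L^L\mathcal S^{co}$, $\mathcal L^R\mathcal S^{co}$,
$\mathcal{MS}^{co}$, $\mathcal M_c\mathcal S^{co}$ and $\mathcal{DS}^{co}$.}

\pf We show by induction on the number of nodes that every object $B$ of
$\K$ is coherent. Let $f,f'\colon A\to B$ have the same graph. By Lemma~4
with $e=\id_B$, we have $f=h\circ e_S$ with $h$ plain. By (ii) of Section~2,
$S$ is the set of nodes that $Gf$ links with nothing, and $Gh$ is the
restriction of $Gf$ to the other nodes. So $f'=h'\circ e_S$ with the same
$S$, with $h'$ plain and with $Gh'=Gh$.

If $B$ is not of the form $LC$, then $h=h'$ by the Splitting Lemma. If
$B=LC$, then $\varepsilon\circ h=\varepsilon\circ h'$ by the induction
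hypothesis, and $h=h'$ by Lemma~5 and (\ref{prom}). \eop

\section{Coherence for cartesian monoidal comonads}

The category $\CSco$ is proposed in \cite{DPb} as an account of equality of
deductions in the fragment of S4 with $\Box$, $\wedge$ and $\top$. Here too
ordinary graphs are not enough.

\prop{Counterexample 2}{The functor $G$ is not faithful on $\CSco$.}

\pf For $i=1,2$ consider
\[
g_i=L\pi^i\circ\psi_{p,p}\circ
\langle L\varepsilon_p,\varepsilon_{Lp}\rangle\colon LLp\to Lp .
\]
Both graphs link $p$ with $p$, and both $L$'s of the source with the $L$ of
the target. In the category of sets let $LX=X^{\mathbb N}$, with
$\varepsilon(s)=s(0)$, $\delta(s)(j)(k)=s(j+k)$,
$\psi(s,s')(j)=(s(j),s'(j))$ and the only possible $\psi_0$. This is a
cartesian monoidal comonad, all the equations holding pointwise. In it
$g_1(s)(j)=s(j)(0)$ and $g_2(s)(j)=s(0)(j)$. So $g_1\neq g_2$. \eop

For a node $x$ of $A$, let $A_x$ be the subformula with root $x$, and let
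$\pi_x\colon A\to A_x$ descend the path to $x$ by projections and
$\varepsilon$. For any set $S=\{x_1,\dots,x_n\}$ of occurrences of $L$,
listed from left to right, let
\[
\pi_S=\langle\pi_{x_1},\dots,\pi_{x_n}\rangle\colon A\to K_S,\qquad
K_S=A_{x_1}\otimes\dots\otimes A_{x_n}.
\]
Homomorphisms are defined as in Section~5. As there, they include $Lg$,
$\delta$, $\psi$, $\psi_0$ and the permutations of boxed words, and are
closed under $\circ$ and $\otimes$. By $(\psi\Delta)$ they also include
$\Delta_K$ for boxed $K$.

\prop{Lemma 6}{Every arrow of $\CSco$ into a letter is some $\pi_x$. Every
arrow $f\colon A\to LC$ is $Lg\circ\kappa_{K_S}\circ\pi_S$ for a set $S$ and
an arrow $g\colon K_S\to C$.}

\pf Now call an arrow \emph{standard} when it is $h\circ\pi_S$ for a
homomorphism $h$. A tuple of standard arrows is standard: take the union of
their sets, and use diagonals and permutations. Call $f\colon A\to B$
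\emph{good} when $\pi_y\circ f$ is standard for every occurrence $y$ of $L$
in $B$, and is some $\pi_x$ for every occurrence $y$ of a letter in $B$.
Then $v\circ f$ is standard for every standard $v$, and so good arrows are
closed under composition. They are clearly closed under pairing, and include
identities, projections, $t$ and $\varepsilon$.

An arrow $k$ into $LB$ is good if $k$ is standard and $\varepsilon\circ k$
is good. The homomorphisms $Lg$, $\delta$, $\psi$ and $\psi_0$ are standard,
with $S$ the set of roots of the atoms of the source. Their composites with
$\varepsilon$ are $g\circ\varepsilon$, $\id$,
$\langle\varepsilon\circ\pi^1,\varepsilon\circ\pi^2\rangle$ and $\id$. So by
induction on terms every arrow is good. This gives the first assertion, and
with (\ref{prom}) the second. \eop

\prop{Weighted $\CSco$-Coherence}{The functor $H$ of Section~4 is faithful
on $\CSco$. More precisely, $f\colon A\to B$ is determined by the set $H^0f$
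of those pairs in $Hf$ whose second member is a node.}

\pf We proceed by induction on the number of nodes of $B$. If $B$ is not an
atom, we compose with the projections. If $B$ is a letter, then $f=\pi_x$,
and the only element related to $B$ is $x$ with all weights $0$.

Let $B=LC$, and write $f$ as in Lemma~6. For $x\in S$ and $w=(n,w')\in HA_x$,
let $w^+\in HA$ be $(n+1,w')$ preceded by the weight $0$ at every $L$
strictly above $x$. The first nonzero weight of $w^+$ is at $x$, so
$w\mapsto w^+$ is injective on $HK_S$. The relation
$H(\kappa_{K_S}\circ\pi_S)$ is the union of the relations
$H(\delta\circ\pi_x)$ for $x\in S$. Under it, the only element related to
$(1,w)$ is $w^+$. The elements related to $(1,*)$ are the members of $S$,
each with weight $1$ at itself and $0$ above.

So $S$ can be read off from the elements that $Hf$ relates to the root
$(1,*)$. For a node $z$ of $C$, the relation $Hg$ relates $w$ to $z$ iff
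$Hf$ relates $w^+$ to $(1,z)$. Hence $H^0f$ determines $S$ and $H^0g$, and
so $g$ by the induction hypothesis. \eop

The set $H^0f$ is again finite and computable from a term for $f$, so
equality of deductions in this fragment of S4 is decidable.

\end{document}
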